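\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{expl}{Example}

\newcommand\A{\Rightarrow}
\newcommand\tr{\Rrightarrow}
\newcommand\I[1]{[\![#1]\!]}
\newcommand\J[1]{\langle\!\langle#1\rangle\!\rangle}
\newcommand\ms{\mathsf}
\newcommand\D{\ms{D}}
\newcommand\oo{\ms{o}}
\newcommand\halt{\ms{stop}}
\newcommand\sub{\ms{sub}}
\newcommand\any{\ms{any}}
\newcommand\main{\ms{main}}
\newcommand\tick{\ms{tick}}
\newcommand\ok{\ms{ok}}
\newcommand\fail{\mathrm{fail}}
\newcommand\gen{\mathrm{gen}}
\newcommand\chk{\mathrm{chk}}
\newcommand\test{\mathrm{test}}
\newcommand\match{\mathrm{match}}
\newcommand\Val{\mathrm{Val}}
\newcommand\SN{\mathrm{SN}}
\newcommand\cS{\mathcal{S}}
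\newcommand\cR{\mathcal{R}}
\newcommand\cG{\mathcal{G}}

\title{Size-change termination of simply typed $\lambda$-terms\\ with recursion is decidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the decidability theorem of Lee, Jones and Ben-Amram for size-change termination extends to all finite types, without any approximation of the control flow. One can decide whether a simply typed, recursive, nondeterministic program that can copy, choose and decrease values terminates over every well-founded domain. At order $n$, this is equivalent to termination over the single ordinal $\omega\cdot(\lfloor n/2\rfloor+3)$, and the factor is optimal up to an additive constant. In contrast with the first-order case, the problem becomes undecidable if the domain is $\omega$, or if a new value may be bounded by two old ones. Using Girard's reducibility candidates, we deduce a decidable termination criterion for the combination of $\beta$-reduction and higher-order rewriting on positive inductive types.
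\end{abstract}

\section{Introduction}

The subject of this paper is the following question: can one decide whether a higher-order program terminates for the sole reason that its data are well-founded?

For first-order programs, the answer was given by Lee, Jones and Ben-Amram \cite{LJB01}. One forgets everything about a program except its calls and the inequalities between the arguments of the caller and those of the callee. The termination of what remains is decidable. Hence, there is no need to look for a precedence, or for a lexicographic or multiset comparison of arguments: every proof that relies on these inequalities only is subsumed by one algorithm.

At higher types, the function that is called is not known statically, and a closure may hold an unbounded number of values. So, a call is not described by a graph on a fixed finite set of parameters. Three ways around this difficulty have been explored.

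\begin{description}
\item[Computability.] Following Tait and Girard \cite{GLT89}, one assumes that functional arguments are computable and examines only the calls written in right-hand sides. This is the principle of the computability closure of Blanqui, Jouannaud and Okada \cite{BJO02}, whose general form is developed by Blanqui in \cite{Bla16}. Wahlstedt \cite{Wah07}, and Blanqui, Genestier and Hermant \cite{BGH19}, apply the first-order size-change algorithm to these calls. A decrease is not seen if it takes place in a function to which the recursive symbol is passed. For instance, Hofmann's rule $\ms{ex}\,(\ms{c}\,x)\to x\,\ms{ex}$ is left out in \cite[Section 4.6]{Bla16}.

\item[Sized types.] One records in the type of a function how it acts on sizes \cite{HPS96,Abe04,Bla18}. This handles the previous rule, but the information that can cross a function boundary is limited by the language of annotations.

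\item[Flow analysis.] Jones and Bohr \cite{JB08}, Sereni and Jones \cite{SJ05} and Sereni \cite{Ser07} compute a finite approximation of the call graph, and follow values in closures up to a fixed depth. This identifies distinct closures and may create spurious loops. Nguyen, Gilray, Tobin-Hochstadt and Van Horn avoid them by checking the size-change condition at run time \cite{NGTV19}.
\end{description}

The static methods all give sufficient conditions. Exact algorithms are known for simply typed recursive programs over \emph{finite} data, by Ong's theorem on recursion schemes \cite{Ong06}. But size-change termination is about an unbounded supply of values and the way they are derived from each other, and nearby problems of this kind are undecidable. This is the case of the monadic second-order theory of B\"ohm trees with their binding relation \cite{CM13}, and of the validity of circular proofs whose threads may bounce on cuts \cite{BDKS20}.

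\medskip

We show that no approximation is needed. We consider the simply typed $\lambda$-calculus with recursion, nondeterministic choice and an abstract type of values. Values can be passed around and captured at will, and there are two operations: choose any value, and choose a value smaller than a given one. At order $1$, these are the size-change programs without \emph{fan-in}, in which a new value has at most one declared upper bound, as is the case for a variable of a linear pattern. We obtain the following results.

\begin{itemize}
\item Termination over all well-founded domains is decidable, at every order. At order $n$, it is equivalent to termination over $\omega\cdot(\lfloor n/2\rfloor+3)$ (Theorem \ref{thm-main}). The term $n/2$ is necessary (Theorem \ref{thm-lower}).
\item Termination over $\omega$ is undecidable, and so is termination over all well-founded domains when fan-in is allowed (Theorem \ref{thm-undec}). Both problems are decidable at order $1$.
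\item The algorithm provides a termination criterion for $\beta$-reduction combined with constructor-based rewrite rules, possibly non-orthogonal, on inductive types that need not be strictly positive (Theorem \ref{thm-rew}).
\end{itemize}

The proof borrows several ideas. Ramsey's theorem is used as in \cite{LJB01}. The even and odd levels of Section \ref{sec-abs} are inspired by the ranks of Kupferman and Vardi \cite{KV01}. Finite models are a standard tool for recursion schemes \cite{Aeh07,SW15}. The main new ingredient is Lemma \ref{lem-deep}: although a closure may hold any number of values, it can keep decreasing only a bounded number of them for long. A limitation in the same spirit, on the number of integers that a $\lambda$-term can store, is due to Parys \cite{Par14}.

\medskip

Section \ref{sec-def} introduces size-change systems. Section \ref{sec-abs} associates to each system a finite graph whose infinite paths yield infinite runs. Section \ref{sec-deep} proves the bound on captured values. Section \ref{sec-main} deduces that every infinite run yields an infinite path, and examines the limits of this result. Section \ref{sec-rew} is devoted to rewriting.

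\section{Definitions and notations}
\label{sec-def}

\subsection{Types and terms}

We use a type $\D$ of values and a type $\oo$ of commands. A \emph{type} is either $\D$ or $A_1\A\dots\A A_p\A\oo$, written $\vec A\A\oo$, where $p\ge0$ and the $A_i$ are types. So, values are returned through continuations. The \emph{order} of $\D$ is $0$, and the order of $\vec A\A\oo$ is $1$ plus the maximum of $0$ and the orders of the $A_i$.

Terms are the simply typed $\lambda$-terms built from \emph{defined symbols}, which are not of type $\D$, \emph{data constants} of type $\D$, and
\[\halt:\oo\qquad \oplus:\oo\A\oo\A\oo\qquad \sub:\D\A(\D\A\oo)\A\oo\qquad \any:(\D\A\oo)\A\oo.\]
A closed term of type $\D$ is therefore a data constant. We write $\oplus$ infix, and an empty sum is $\halt$. The substitution of $u$ for $x$ in $t$ is written $t[u/x]$.

\subsection{Size-change systems}

\begin{dfn}[Size-change system]
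A \emph{size-change system} $\cS$ is a finite set of defined symbols, including $\main:\oo$, together with a closed term $r_f$ for each symbol $f$, of the same type as $f$ and without data constants. Its \emph{order} is the maximal order of the types of its defined symbols.

Let $\gamma$ be an ordinal, and take the ordinals below $\gamma$ as data constants. A \emph{run over $\gamma$} is a sequence of closed terms of type $\oo$ related by the steps of Figure \ref{fig-steps}, which apply at the root only. The system \emph{diverges} over $\gamma$ if there is an infinite run from $\main$, and \emph{terminates} over $\gamma$ otherwise. It is \emph{size-change terminating} if it terminates over every ordinal.
\end{dfn}

\begin{figure}[ht]
\caption{Steps over an ordinal $\gamma$\label{fig-steps}}
\begin{center}
\fbox{$\begin{array}{rcl@{\qquad}rcll}
(\lambda x.t)\,u\,\vec v&\to&t[u/x]\,\vec v & t_1\oplus t_2&\to&t_i&(i=1,2)\\
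f\,\vec u&\to&r_f\,\vec u & \sub\,\alpha\,k&\to&k\,\delta&(\delta<\alpha)\\
&&& \any\,k&\to&k\,\delta&(\delta<\gamma)
\end{array}$}
\end{center}
\end{figure}

Since a well-founded relation has a rank function, using arbitrary well-founded relations instead of ordinals gives the same notion. We write $f\,\vec x\mapsto t$ for $r_f=\lambda\vec x.t$.

\begin{expl}
Let $\main\mapsto\any\,(\lambda x.f\,(\lambda k.k\,x))$, and consider three definitions of $f$, of order $3$:
\begin{align*}
f\,S&\mapsto S\,(\lambda x.\sub\,x\,(\lambda y.f\,(\lambda k.k\,y))),\\
f\,S&\mapsto S\,(\lambda x.\sub\,x\,(\lambda y.f\,(\lambda k.k\,y\oplus S\,k))),\\
f\,S&\mapsto S\,(\lambda x.f\,(\lambda k.S\,(\lambda y.\sub\,y\,k))).
\end{align*}
The first one is size-change terminating. In the second one, $S$ offers all the values created so far, and the system diverges over $2$ by always picking the oldest. In the third one, the $p$-th call decreases the initial value $p-1$ times. It terminates over $\omega$ and diverges over $\omega+1$.
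\end{expl}

\subsection{Symbolic runs}

In a \emph{symbolic run}, the data constants are \emph{names}. The last two steps become $\sub\,a\,k\to k\,c$ and $\any\,k\to k\,c$, where $c$ is a fresh name. In the first case, $c$ is a \emph{child} of $a$. A name has at most one parent, so the names of a run form a forest. A \emph{chain} is a sequence of names, each of which is a child of the previous one. We count a name among its own ancestors and descendants.

A run over $\gamma$ from $\main$ is the same thing as a symbolic run together with a map from its names to $\gamma$ that decreases from parent to child. Hence, $\cS$ is size-change terminating iff every infinite symbolic run from $\main$ has an infinite chain.

\subsection{Nested calls}

A \emph{call} in a run is a term of the run of the form $f\,\vec u$. It \emph{spawns} a later call if the head symbol of the latter is a residual of an occurrence in the copy of $r_f$ introduced by the step $f\,\vec u\to r_f\,\vec u$. A call is \emph{nested} in another one if it is obtained from it by one or more spawnings.

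The \emph{indexed system} has a symbol $f^\xi$ for each defined symbol $f$ and ordinal $\xi$. Its steps are $f^\xi\,\vec u\to r_f^\zeta\,\vec u$ for $\zeta<\xi$, where $t^\zeta$ is $t$ with all defined symbols indexed by $\zeta$.

\begin{lem}
\label{lem-index}
The indexed system has no infinite run, even if $\sub$ and $\any$ may return arbitrary data constants.
\end{lem}

\begin{proof}
Define computability on closed terms as follows. Data constants are computable. A term of type $\oo$ is computable if it has no infinite run. A term of arrow type is computable if it maps computable arguments to computable terms. Then $\halt$, $\oplus$, $\sub$ and $\any$ are computable. By induction on $t$, if the defined symbols of $t$ are computable, then so is every closed instance of $t$ by computable terms. Hence, $f^\xi$ is computable, by induction on $\xi$.
\end{proof}

The next property is familiar from static dependency pairs \cite{BGH19} and recursion schemes \cite{KO09}.

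\begin{lem}
\label{lem-spine}
Every infinite run from $\main$, symbolic or not, contains an infinite sequence of calls, each of which spawns the next one.
\end{lem}

\begin{proof}
Otherwise, one can give each call an ordinal greater than the ordinals of the calls that it spawns. Index the symbols introduced by a call by its ordinal, and the initial $\main$ by a greater ordinal. This gives an infinite run of the indexed system.
\end{proof}

\section{A finite abstraction of runs}
\label{sec-abs}

In this section and the next one, we fix a system $\cS$ of order $n$ and let $B=\lfloor n/2\rfloor+2$.

\subsection{Levels and transitions}

We are going to cut a run into finite \emph{rounds}, and to let a chain progress in a bounded number of rounds only. Within one round, it may progress any number of times. To this end, we use the \emph{levels} $0,\dots,2B+1$ as data constants. The levels $2b$ and $2b+1$ both stand for a name of \emph{budget} $b$, and an odd level means that the name was created in the current round.

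Let $\ell^\circ$ be the greatest even number $\le\ell$ and, for $\ell>0$, let $\ell^-$ be the greatest odd number $\le\ell$. In a run on levels, the steps for $\sub$ and $\any$ are
\[\sub\,\ell\,k\to k\,\ell^-\quad(\ell>0),\qquad\qquad\any\,k\to k\,(2B+1).\]
The \emph{reset} $t^\circ$ of a term $t$ is obtained by replacing every level $\ell$ by $\ell^\circ$.

\begin{dfn}[Transition]
A \emph{state} is a closed term $f\,\vec u$ of type $\oo$ all of whose levels are even. If $s$ is a state and there is a run from $s$ to a call $s'$ nested in $s$, we say that there is a \emph{transition} $s\tr s'^\circ$.
\end{dfn}

\begin{lem}
\label{lem-sound}
If there is an infinite sequence of transitions from $\main$, then $\cS$ diverges over $\omega\cdot(B+1)$.
\end{lem}

\begin{proof}
Concatenate the runs underlying the transitions, which we call rounds, and use a fresh name for each data constant created. We get an infinite symbolic run. To a name created with budget $b$, $p$ steps before the end of its round, assign $\omega\cdot b+p$. A child created in the same round has the same budget and a smaller $p$. A child created in a later round has budget $b-1$.
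\end{proof}

\subsection{Handling resets in a finite model}

The usual finite models do not determine the value of $t^\circ$ from the value of $t$. We therefore let a function receive two values: that of its argument and that of the reset of its argument.

To keep track of nesting, we add a \emph{marked} copy $\tilde f$ of each defined symbol $f$. Its definition $\tilde r_f$ is $r_f$ with all defined symbols marked. We extend the reset by $\tilde f^\circ=f$. Then $f\,\vec u\tr s'$ iff $\tilde r_f\,\vec u\to^*\tilde g\,\vec v$ for some $g$ and $\vec v$ with $s'=g\,\vec v^{\,\circ}$.

Let $\I\D$ be the ordered set of levels, $\I\oo=\{0<1\}$, and let $\I{A\A T}$ be the set of monotone maps from $\I A\times\I A$ to $\I T$, ordered pointwise. An environment $\eta$ maps each variable to a pair. If $\eta(x)=(e,e')$, let $\eta^\circ(x)=(e',e')$ and $\I x\eta=e$. By induction on the size of terms, let
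\[\I{t\,u}\eta=\I t\eta\,(\I u\eta,\I{u^\circ}\eta^\circ),\qquad
\I{\lambda x.t}\eta\,(e,e')=\I t\,\eta[x\mapsto(e,e')].\]
For constants, let $\I\ell=\ell$, $\I\halt=0$, $\I\oplus(x,x')(y,y')=x\vee y$, $\I\any(k,k')=k(2B+1,2B)$, and let $\I\sub(\ell,\ell')(k,k')$ be $k(\ell^-,(\ell^-)^\circ)$ if $\ell>0$, and $0$ otherwise.

A \emph{vertex} is a pair $(g,\vec e)$ with $g:\vec A\A\oo$ a defined symbol and $\vec e\in\I{\vec A}$. Vertices with the same symbol are ordered componentwise. Given a vertex $(g,\vec e)$, called the \emph{target}, we interpret the defined symbols by the least solution of the monotone equations
\[\I f=\I{r_f},\qquad\I{\tilde f}=\I{\tilde r_f}\vee\tau_f.\]
Here, $\tau_f=0$ if $f\ne g$, and $\tau_g(x_1,x'_1)\dots(x_p,x'_p)=1$ iff $\vec x'\ge\vec e$. The value of a term without marks does not depend on the target.

\begin{lem}
\label{lem-adequacy}
For the target $(g,\vec e)$ and a closed term $t:\oo$, we have $\I t=1$ iff $t\to^*\tilde g\,\vec v$ for some $\vec v$ such that $\I{\vec v^{\,\circ}}\ge\vec e$.
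\end{lem}

\begin{proof}
For closed $u$, we have $\I{t[u/x]}\eta=\I t\,\eta[x\mapsto(\I u,\I{u^\circ})]$. This follows by induction on the size of $t$, using $(t[u/x])^\circ=t^\circ[u^\circ/x]$ and $u^{\circ\circ}=u^\circ$ in the case of an application. Hence, $t\to t'$ implies $\I t\ge\I{t'}$, which gives the if-part.

Conversely, interpret $f^m$ and $\tilde f^m$ by the $m$-th iterate of the equations from the least element, and let $(\tilde f^m)^\circ=f^m$. Since the model is finite, $\I{t^m}=1$ for some $m<\omega$. By inspection of its head, a closed indexed term of type $\oo$ and value $1$ either has a reduct of value $1$, or is some $\tilde g^{m'}\vec v$ with $\I{\vec v^{\,\circ}}\ge\vec e$. By Lemma \ref{lem-index}, a term of the latter kind is reached from $t^m$. It remains to erase the indices, which can only increase values.
\end{proof}

\begin{dfn}[Graph of a system]
The finite graph $\cG(\cS)$ has an edge from $(f,\vec e)$ to a vertex $v$ iff $\I{\tilde r_f}(e_1,e_1)\dots(e_p,e_p)=1$ for the target $v$. The \emph{value} of a state $f\,\vec u$ is the vertex $(f,\I{\vec u})$.
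\end{dfn}

This graph is computable from $\cS$. Note that raising the levels of a state can only raise its value.

\begin{cor}
\label{cor-graph}
There is an edge from the value of a state $s$ to $v$ iff $s\tr s'$ for some state $s'$ of value $\ge v$. For every $\rho\le\omega$, there is a sequence of $\rho$ transitions from $s$ iff there is a path of length $\rho$ from its value.
\end{cor}

\begin{proof}
The first claim is Lemma \ref{lem-adequacy} for $\tilde r_f\,\vec u$, since $\vec u^{\,\circ}=\vec u$. The second one follows because, by monotony, a successor of a vertex is a successor of every greater vertex.
\end{proof}

\section{Names captured by closures}
\label{sec-deep}

We now show that, for a state to have a given finite number $\rho$ of successive transitions, only a bounded number of its names need a budget greater than $\lfloor n/2\rfloor$. The bound depends on $\rho$, but not on the state. The number $\rho$ is fixed throughout this section.

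\subsection{Terms with ticks}

We first consider terms without defined symbols, and with new constants $\ok:\oo$ and $\tick_1,\dots,\tick_\rho:\oo\A\oo$. Data constants are names, each having a \emph{budget} in $[0,B]$ and a \emph{date} in $[0,\rho+1]$. A \emph{configuration} $(i,t)$ consists of a round $i\in[1,\rho+1]$ and a closed term $t:\oo$ whose names have dates $\le i$. The steps for $\beta$ and $\oplus$ are as before and do not change the round. The other steps are:
\begin{itemize}
\item $(i,\any\,k)\to(i,k\,c)$, where $c$ is fresh, of date $i$ and budget $B$;
\item $(i,\sub\,a\,k)\to(i,k\,c)$, where $c$ is a fresh child of $a$, of date $i$; its budget is that of $a$ if $a$ has date $i$, and one less otherwise, and the step is impossible if this number is negative;
\item $(i,\tick_i\,t)\to(i+1,t)$.
\end{itemize}
A run is \emph{successful} if it ends with $(\rho+1,\ok)$. If a configuration has a successful run, its \emph{canonical run} is the successful run that takes the left argument of $\oplus$ whenever this argument has a successful run in the current round.

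The $\eta$-long $\beta$-normal form of a closed term of type $\oo$ is a finite tree with nodes $\halt$, $\ok$, $t\oplus u$, $\tick_l\,t$, $\sub\,a\,(\lambda x.t)$ and $\any\,(\lambda x.t)$. Apart from its $\beta$-steps, a run follows a branch of this tree. So, runs have bounded length, and the names created by the canonical run, with their dates and parents, depend on the normal form only.

\begin{dfn}[Depth, guarded triple]
The \emph{depth} of a name $a$ in a run is the maximal number of distinct dates of $a_1,\dots,a_p$, over all the chains $a,a_1,\dots,a_p$ of the run.

A \emph{guarded triple} $(i,K,\vec u)$ of type $\vec A$ consists of a round $i$ and closed terms $K:\vec A\A\oo$ and $\vec u:\vec A$ such that:
\begin{itemize}
\item $K$ and $\vec u$ have no name in common, and $(i,K\,\vec u)$ has a successful run;
\item the final $\ok$ of the canonical run is a residual of an occurrence in $K$ that lies, for every $l\in[i,\rho]$, in a subterm of $K$ of the form $\tick_l\,t$.
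\end{itemize}
\end{dfn}

\subsection{Bounding the number of deep names}

The idea of the next lemma is as follows. A name that is created by $\vec u$ in one round and used in a later round has to be handed over to $K$, in arguments whose order is smaller by at least two. By induction, each such handover transmits few deep names. There may be many handovers, but $K$ can make only a bounded number of distinctions between the names of $\vec u$.

\begin{lem}
\label{lem-deep}
For every $d\ge0$ and every sequence $\vec A$ of types of order $\le2d$, there is $m$ such that, in every guarded triple $(i,K,\vec u)$ of type $\vec A$, at most $m$ names of $\vec u$ have depth $>d$ in the canonical run.
\end{lem}

\begin{proof}
We proceed by induction on $d$. If $d=0$, then $\vec u$ is a sequence of names and we take for $m$ its length. Assume now that $d>0$, and call \emph{deep} the names of $\vec u$ of depth $>d$.

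\medskip\noindent\emph{Step 1: decomposition of the run.}
In $K$ and $\vec u$, replace by $\halt$ all occurrences of $\ok$ but the one from which the final $\ok$ comes. The canonical run remains successful and no successful run is created, so it remains canonical. Then replace $K$ by its $\eta$-long $\beta$-normal form $\lambda\vec x.N_0$, with pairwise distinct bound variables. The property that every occurrence of $\ok$ lies in a subterm $\tick_l\,t$ is preserved by $\beta$-reduction and $\eta$-expansion. So, we still have a guarded triple, with the same deep names. The final $\ok$ now comes from an occurrence in $N_0$, which we call \emph{distinguished}.

Let $N_0,\dots,N_p=\ok$ be the subterms of type $\oo$ on the path to this occurrence. For $j\in[1,p]$, the term $N_{j-1}$ has a constant or a variable at its head, and one of its arguments is $\lambda\vec z_j.N_j$, where $\vec z_j$ may be empty. If the head is a constant, then $\vec z_j$ is empty or is one variable of type $\D$. If it is a variable, then its type is a subexpression of $\vec A$, and $\vec z_j$ are the arguments of one of its arguments. In both cases, the types of $\vec z_j$ have order $\le2d-2$, and their sequence belongs to a finite set that depends on $\vec A$ only. Let $m'$ be the greatest of the bounds given by the induction hypothesis for $d-1$ and these sequences.

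The canonical run goes successively through configurations $(i_j,N_j\theta_j)$, for $j\in[0,p]$, such that the final $\ok$ is a residual of the distinguished occurrence in the displayed $N_j$. Here, $\theta_0=[\vec u/\vec x]$, and $\theta_j$ extends $\theta_{j-1}$ by $[\vec w_j/\vec z_j]$ for some closed terms $\vec w_j$. Indeed, $(\lambda\vec z_j.N_j)\theta_{j-1}$ is closed, so it can only be copied or erased until it comes in head position. The copy from which the final $\ok$ comes must reach this position, and we let $\vec w_j$ be its arguments.

For every $l\in[i,\rho]$, there is $q$ such that $N_q=\tick_l\,N_{q+1}$. Since the run is successful, $i_q=l$ and $i_{q+1}=l+1$. In particular, $l\ge i_j$ implies $q\ge j$.

For $j\ge1$, let $K_j$ be $(\lambda\vec z_j.N_j)\theta_{j-1}$ with its names replaced by fresh copies of the same budget and date. By the above, $(i_j,K_j,\vec w_j)$ is a guarded triple, and its canonical run makes the same choices as the rest of the original run. We call it the \emph{$j$-th run}.

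\medskip\noindent\emph{Step 2: the deep names are covered by small sets.}
Say that a name $c$ of $\vec w_j$ is \emph{$j$-active} if, in the $j$-th run, some chain starting from $c$ has at least $d$ distinct dates greater than $i_j$. Such a name has depth $>d-1$ in this run, so there are at most $m'$ of them. Let $X_j$ be the set of the names of $\vec u$ that are, in the original run, ancestors of a $j$-active name. A name has at most one ancestor in $\vec u$. Therefore, $|X_j|\le m'$.

We check that every deep name $a$ belongs to some $X_j$. Take a chain $a,a_1,a_2,\dots$ in which $a_1,a_2,\dots$ have at least $d+1\ge2$ distinct dates. Let $l$ be the date of $a_1$, so that $l\in[i,\rho]$, and let $c$ be the last name of date $l$ in the chain. Take $q$ such that $N_q=\tick_l\,N_{q+1}$. The name $c$ is created before the configuration $(l,N_q\theta_q)$ and used after it, so it occurs in it. Since $c$ occurs neither in $K$ nor in $\vec u$, it occurs in $\vec w_j$ for some $j\in[1,q]$. Take the least such $j$. Then $c$ does not occur in $(\lambda\vec z_j.N_j)\theta_{j-1}$, and is not affected by the renaming that defines $K_j$. The rest of the chain is thus created below $c$ in the $j$-th run, with at least $d$ distinct dates greater than $l\ge i_j$. Hence, $a\in X_j$.

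\medskip\noindent\emph{Step 3: the sets $X_j$ are unions of classes of an equivalence of bounded index.}
We give each name a \emph{label} $(b,S,\varepsilon)$, where $b$ is its budget, $S$ is the set of the dates of its ancestors, and $\varepsilon\in\{0,1\}$ is a \emph{color}. The date of the name is $\max S$. A child inherits the color of its parent, and $\any$ creates names of color $0$. The set $\Lambda$ of labels is finite. Whether a child can be created, and its label, depend only on the round and on the label of the parent.

Consider the standard set-theoretic model $\J{\cdot}$ of the simply typed $\lambda$-calculus in which $\J\D=\Lambda$ and $\J\oo$ is the set of all maps from $[1,\rho+1]$ to $\{\fail\}\cup(\mathcal P(\Lambda)\times\{0,1\})$. For every sequence of types $\vec C$ and every map $\varphi:\J{\vec C}\to\{0,1\}$, add a constant $\ok_\varphi:\vec C\A\oo$. In runs, $\ok_\varphi\,\vec v$ behaves as $\ok$. Names are interpreted by their labels, and the other constants as follows, the result being $\fail$ in the cases not mentioned:
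\begin{itemize}
\item $\J\ok(\rho+1)=(\emptyset,0)$ and $\J{\ok_\varphi}(\vec e)(\rho+1)=(\emptyset,\varphi(\vec e))$;
\item $\J{\tick_l}(x)(l)=x(l+1)$;
\item $\J\oplus(x)(y)(l)$ is $x(l)$ if $x(l)\ne\fail$, and $y(l)$ otherwise;
\item if a name of label $e$ can have in round $l$ a child, of label $e'$, and $k(e')(l)=(L,\iota)$, then $\J\sub(e)(k)(l)=(L\cup\{e'\},\iota)$; similarly for $\any$, with $e'=(B,\{l\},0)$.
\end{itemize}
By induction on the maximal length of the runs from a configuration $(l,t)$, we have $\J t(l)=\fail$ iff there is no successful run. Otherwise, $\J t(l)=(L,\iota)$, where $L$ is the set of the labels created by the canonical run, and $\iota$ is $\varphi(\J{\vec v})$ if this run ends with $\ok_\varphi\,\vec v$, and $0$ if it ends with $\ok$.

Give color $0$ to the names of $K$ and of the $K_j$. For a name $a$ of $\vec u$, let $\vec u^{\,a}$ be $\vec u$ with color $1$ on $a$ and color $0$ on the other names. Fix $j$. Let $\varphi(\vec e)=1$ iff $\J{K_j}(\vec e)(i_j)$ is a pair $(L,\iota)$ such that some label of $L$ has color $1$ and at least $d$ dates greater than $i_j$. Let $K'$ be $\lambda\vec x.N_0$ with the distinguished occurrence of $\ok$ replaced by $\ok_\varphi\,\vec z_j$. This term is closed and does not depend on $a$.

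Neither colors nor the replacement of $\ok$ by a term $\ok_\varphi\,\vec v$ have any effect on success. So, the canonical run of $(i,K'\,\vec u^{\,a})$ makes the same choices as the original run. It ends with $\ok_\varphi\,\vec w'$, where $\vec w'$ is $\vec w_j$ with color $1$ exactly on the descendants of $a$, and with some occurrences of $\ok$ replaced by terms $\ok_\varphi\,\vec v$. For the same reason, the canonical run of $(i_j,K_j\,\vec w')$ makes the same choices as the $j$-th run. The ancestors of the names of $\vec w'$ have dates $\le i_j$. Therefore, $\varphi(\J{\vec w'})=1$ iff some descendant of $a$ is $j$-active. In other words,
\[a\in X_j\quad\text{iff}\quad\text{the second component of }\J{K'}(\J{\vec u^{\,a}})(i)\text{ is }1.\]

Now, say that two names $a$ and $a'$ of $\vec u$ are equivalent if $\J{\vec u^{\,a}}=\J{\vec u^{\,a'}}$. We have just proved that every $X_j$ is a union of classes. By Step 2, a class that contains a deep name is included in some $X_j$, and so has at most $m'$ elements. We can thus take for $m$ the product of $m'$ and the cardinality of $\J{\vec A}$.
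\end{proof}

\subsection{Handling recursive symbols}

If $s$ is a call whose data constants are names, and $\mu$ maps names to $[0,B]$, let $s[\mu]$ be the state obtained by replacing each name $a$ by the level $2\mu(a)$.

\begin{cor}
\label{cor-support}
For every finite $\rho$, there is $m$ with the following property. If there is a sequence of $\rho$ transitions from $s[\mu]$, then there is a set $Y$ of at most $m$ names such that there is a sequence of $\rho$ transitions from $s[\mu']$ whenever $\mu'\ge\mu$ on $Y$ and $\mu'\ge B-2$ outside $Y$.
\end{cor}

\begin{proof}
Let $s=f\,\vec u$ and $d=B-2=\lfloor n/2\rfloor$. The types of $\vec u$ have order $\le n-1\le2d$. Let $H$ be greater than the total number of steps in the given transitions. For a family $W=(W_g)_g$ of closed terms, let $t[W]$ be $t$ with each defined symbol $g$ replaced by $W_g$. For $h\le H$ and $l=\rho,\dots,1$, we define terms without defined symbols by
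\begin{align*}
U^0_g&=\lambda\vec x.\halt, & U^{h+1}_g&=r_g[U^h],\\
V^{l,0}_g&=\lambda\vec x.\halt, & V^{l,h+1}_g&=\lambda\vec x.\;r_g[V^{l,h}]\,\vec x\;\oplus\;\tick_l\,(K^{l+1}_g\,\vec x),\\
K^{\rho+1}_g&=\lambda\vec x.\ok, & K^l_g&=r_g[V^{l,H}].
\end{align*}
Consider the configuration $(1,K^1_f\,\vec u[U^H])$, where each name $a$ has date $0$ and budget $\mu(a)$.

In round $l$, read $V_g^{l,h}$ as the marked symbol $\tilde g$. It may be unfolded, or it may end the round and start the next one with $K_g^{l+1}$, which is then read as $\tilde r_g$. Read $U^h_g$, and $V^{l',h}_g$ for $l'<l$, as the unmarked symbol $g$: the right branch of the latter is blocked. Read a name of budget $b$ as the level $2b+1$ if its date is $l$, and as $2b$ otherwise. With this reading, a tick performs a reset. So, every successful run gives a sequence of $\rho$ transitions from $s[\mu]$. Conversely, the given sequence gives a successful run, by the choice of $H$.

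The terms $\vec u[U^H]$ do not contain $\ok$. The term $K^1_f$ has no name, and each of its occurrences of $\ok$ is below $\tick_1,\dots,\tick_\rho$. We thus have a guarded triple. Let $Y$ be the set of the names of $\vec u$ of depth $>d$ in its canonical run. By Lemma \ref{lem-deep}, and since there are finitely many symbols $f$, the size of $Y$ has a bound that depends on $\cS$ and $\rho$ only.

The steps of this run are possible with initial budgets $\mu'$ iff, for every name $a$ of $\vec u$, $\mu'(a)$ is at least the depth of $a$. This holds for $\mu$, hence for every $\mu'$ as in the statement. The resulting successful run gives $\rho$ transitions from $s[\mu']$.
\end{proof}

\section{Deciding size-change termination}
\label{sec-main}

\subsection{Completeness of the abstraction}

\begin{thm}
\label{thm-main}
For a size-change system $\cS$ of order $n$, the following properties are equivalent:
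\begin{enumerate}
\item $\cS$ is size-change terminating;
\item $\cS$ terminates over $\omega\cdot(\lfloor n/2\rfloor+3)$;
\item no cycle of $\cG(\cS)$ is reachable from the value of $\main$.
\end{enumerate}
In particular, size-change termination is decidable.
\end{thm}

\begin{proof}
Clearly, (1) implies (2). By Corollary \ref{cor-graph} and Lemma \ref{lem-sound}, (2) implies (3). Assume now that (1) fails, and take an infinite symbolic run from $\main$ with no infinite chain. By Lemma \ref{lem-spine}, it has calls $s_0,s_1,\dots$, all nested in the initial call, such that $s_j$ is nested in $s_i$ whenever $i<j$. Let $P_i$ be the finite set of the names created before $s_i$. For $i<j$, let
\[\mu_i(a)=\begin{cases}B&\text{if }a\in P_i,\\B-1&\text{otherwise,}\end{cases}\qquad
\mu_{i,j}(a)=\begin{cases}B&\text{if }a\in P_i,\\B-2&\text{if $a$ has an ancestor in }P_j\setminus P_i,\\B-1&\text{otherwise.}\end{cases}\]
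By Ramsey's theorem, after extracting a subsequence, there are vertices $v$ and $w$ such that $s_j[\mu_i]$ has value $v$ for all $i<j$, and $s_k[\mu_{i,j}]$ has value $w$ for all $i<j<k$. We prove three facts, using Corollary \ref{cor-graph} each time.

\begin{itemize}
\item \emph{There is an edge from the value of $\main$ to $v$.} Follow on levels the run from $\main$ to $s_1$. Every name gets budget $B$, so we reach a state of value at least that of $s_1[\mu_0]$.

\item \emph{There is an edge from $v$ to $w$.} Follow on levels the run from $s_1$ to $s_2$, starting from $s_1[\mu_0]$. No step is blocked since $B-1\ge1$. Old names keep their budgets. A new name gets budget $B-2$ if it has an ancestor in $P_1\setminus P_0$, and at least $B-1$ otherwise. So, we reach a state of value at least that of $s_2[\mu_{0,1}]$.

\item \emph{If there is a path of finite length $\rho$ from $v$, then there is one from $w$.} For every $k>0$, there is a sequence of $\rho$ transitions from $s_k[\mu_0]$. Let $Y_k$ be the set of at most $m$ names given by Corollary \ref{cor-support}, where $m$ does not depend on $k$. Let $Z_k$ be the set of their ancestors.

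Since there are countably many names, there is a subsequence of $(Z_k)$ that converges to a set $Z$, in the sense that it eventually agrees with $Z$ on any given finite set. Like each $Z_k$, the set $Z$ is closed under ancestors and does not contain $m+1$ names none of which is an ancestor of another. So, it is a forest with finitely many roots and finite branching. It has no infinite chain. By K\"onig's lemma, it is finite.

Take $i$ such that $Z\subseteq P_i$, and then $k>i+1$ such that $Z_k$ agrees with $Z$ on $P_{i+1}$. No name of $Y_k$ has an ancestor in $P_{i+1}\setminus P_i$. Therefore, $\mu_{i,i+1}\ge\mu_0$ on $Y_k$. Moreover, $\mu_{i,i+1}\ge B-2$ everywhere. By the choice of $Y_k$, there is a sequence of $\rho$ transitions from $s_k[\mu_{i,i+1}]$, whose value is $w$.
\end{itemize}
By the last two facts, there are paths of every finite length from $v$. Since the graph is finite, a cycle is reachable from $v$. By the first fact, (3) fails.
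\end{proof}

The algorithm runs in elementary time when the orders of the types of all subterms are bounded. No algorithm does so in general. Indeed, for a closed pure $\lambda$-term $b:\oo\A\oo\A\oo$, the system $\main\mapsto b\,\main\,\halt$ terminates iff the normal form of $b$ is $\lambda xy.y$, and this problem is not elementary \cite{Sta79,Mai92}.

\subsection{Optimality of the ordinal}

\begin{thm}
\label{thm-lower}
For every $h\ge1$, there is a system of order $2h+2$ that terminates over $\omega\cdot h$ and diverges over $\omega\cdot h+1$. Hence, $\omega^2$ is the least ordinal over which termination coincides with size-change termination for all systems.
\end{thm}

\begin{proof}
Let $N=\D\A(\D\A\oo)\A\oo$, $L_0=\oo$ and $L_{j+1}=N\A L_j\A(L_j\A\oo)\A\oo$. The order of $L_j$ is $2j+1$. We represent lists of values in these types by
\begin{align*}
\ms{nil}_0&=\halt, & \ms{cons}_0\,x\,l&=l,\\
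\ms{nil}_{j+1}&=\lambda g\,l'\,k.\,k\,l', & \ms{cons}_{j+1}\,x\,l&=\lambda g\,l'\,k.\,g\,x\,(\lambda y.\,l\,g\,(\ms{cons}_j\,y\,l')\,k).
\end{align*}
So, a list of type $L_{j+1}$ applies $g$ to each of its members and adds the results to $l'$. With $g^+=\lambda x\,k.\,\sub\,x\,(\lambda y.g\,y\,k)$, let
\begin{align*}
\main&\mapsto\any\,(\lambda x.\,f\;\sub\;(\ms{cons}_h\,x\,\ms{nil}_h)\;\ms{nil}_{h-1}\dots\ms{nil}_0),\\
f\,g\,l_h\dots l_0&\mapsto l_h\,g\,l_{h-1}\,(\lambda l'_{h-1}.\,l'_{h-1}\,g\,l_{h-2}\,(\dots(\lambda l'_0.\,f\,g^+\,l_h\,l'_{h-1}\dots l'_0)\dots)).
\end{align*}
For $j=h,\dots,1$, the $p$-th call of $f$ descends $p$ times from each member of the $j$-th list, and adds the result to the $(j-1)$-th list. Members are never removed. By induction on $j$, in an infinite run, the members of the $j$-th list are $\ge\omega\cdot j$. Conversely, we get an infinite run by giving them the value $\omega\cdot j$, and descending from it through $\omega\cdot(j-1)+p-1,\dots,\omega\cdot(j-1)$. The last claim follows from this and Theorem \ref{thm-main}.
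\end{proof}

\subsection{Two undecidable variants}

In a system \emph{with fan-in}, there is an additional constant $\sub_2:\D\A\D\A(\D\A\oo)\A\oo$, with the steps $\sub_2\,\alpha\,\alpha'\,k\to k\,\delta$ for $\delta<\alpha$ and $\delta\le\alpha'$. At order $1$, this is covered by \cite{LJB01}. Fan-in is known to be the source of undecidability in another extension of the size-change principle, by difference constraints \cite{Ben08}. As in the case of lossy counter machines \cite{May03}, the proof below uses the fact that a well-founded quantity cannot be lost forever.

\begin{thm}
\label{thm-undec}
The following problems are undecidable:
\begin{enumerate}
\item the size-change termination of systems of order $4$ with fan-in;
\item the termination over $\omega$ of systems of order $6$ without fan-in.
\end{enumerate}
\end{thm}

\begin{proof}
It is undecidable whether a finite set of Wang tiles can tile some torus \cite{GK72}. We write $t_N,t_S,t_E,t_W$ for the four colors of a tile $t$. The construction has as parameters a type $Q$ and two terms $\top:Q$ and $\ms{dec}:Q\A Q\A(Q\A\oo)\A\oo$, in which a variable $x:\D$ may be free.

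(1) Take $Q=\D$, $\top=x$ and $\ms{dec}=\sub_2$. We represent a finite set of pairs by a term of type $(Q\A Q\A\oo)\A\oo$. The empty set is $\lambda k.\halt$, and $S$ extended with $(a,b)$ is $\lambda k.\,k\,a\,b\oplus S\,k$. Below, $\vec S$ is a family of such sets indexed by colors, $\vec\emptyset$ is the family of empty sets, $\vec S^{\,0}$ is the family of sets $\{(\top,\top)\}$, and $\vec S+_c(a,b)$ is $\vec S$ with $(a,b)$ added to $S_c$. Let $E_{c,e}$ be $K\,\top\,\vec\emptyset$ if the colors $c$ and $e$ are equal, and $\halt$ otherwise. Define
\begin{align*}
\main&\mapsto\any\,(\lambda x.\,\ms{loop}\,x\,\vec S^{\,0}),\\
\ms{loop}\,x\,\vec S&\mapsto\textstyle\bigoplus_{c,e}S_c\,(\lambda a\,b.\;\ms{row}_{e,e}\,x\,\vec S\,\top\,(\lambda b'\vec S'.\,\ms{loop}\,x\,\vec S')),\\
\ms{row}_{c,e}\,x\,\vec S\,a\,K&\mapsto E_{c,e}\oplus\textstyle\bigoplus_{t:\,t_W=c}S_{t_S}\,\big(\lambda a'b'.\;\ms{dec}\,a\,a'\,(\lambda a''.\;\ms{row}_{t_E,e}\,x\,\vec S\,a''\\
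&\hspace{10em}(\lambda b\,\vec S'.\;\ms{dec}\,b\,b'\,(\lambda b''.\,K\,b''\,(\vec S'+_{t_N}(a'',b'')))))\big).
\end{align*}
Between two calls of $\ms{loop}$, a run chooses a row of tiles $t^1,\dots,t^w$ that match horizontally and cyclically. It also chooses pairs $(a_i,b_i)$ with $a_1>\dots>a_w$ and $b_1<\dots<b_w$. The pair $(a_i,b_i)$ is componentwise below some pair stored under the color $t^i_S$ in the old family, and it is stored under $t^i_N$ in the new family.

Given a tiling of a torus of width $w$, we get an infinite run over $\omega$ by taking $x=w$ and $(a_i,b_i)=(w-i,i-1)$ in every row.

Conversely, consider an infinite run over some $\gamma$. Each row is finite since the $a_i$ decrease, and non-empty since the next call of $\ms{loop}$ picks one of its pairs. The downward closures in $\gamma\times\gamma$ of the successive rows form a decreasing sequence. By Dickson's lemma for well-orders, it is eventually constant. The pairs of a row are pairwise incomparable, so they are the maximal elements of its closure. Hence, from some point on, all rows have the same sequence of pairs, and the $i$-th pair of a row is below the $i$-th pair of the previous row and no other. These rows therefore match vertically. One of them is repeated, which gives a tiling of a torus. The symbols $\ms{row}_{c,e}$ have order $4$.

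(2) We use the same system with $Q=\D\A\oo\A\oo$, $\top=\lambda y\,t.\,t$ and
\[\ms{dec}=\lambda q\,q'k.\;(\lambda q''.\,q''\,x\,(k\,q''))\;(\lambda y\,t.\;\sub\,y\,(\lambda z.\,q\,z\,(q'\,y\,t))).\]
Say that $q:Q$ has \emph{weight} $p$ if, for every $\alpha<\omega$, every run of $q\,\alpha\,t$ eventually reaches $t$ or is blocked, and $t$ can be reached iff $\alpha\ge p$. Then $\top$ has weight $0$. If $q$ and $q'$ have weights $p$ and $p'$, then the term bound to $q''$ has weight $\max(p+1,p')$.

Read a term of weight $p$ as the integer $x-p$. Then $\top$ is $x$, and $\ms{dec}\,a\,a'\,k$ can pass $\min(a-1,a')$ to $k$ if this number is non-negative, and is blocked otherwise. So, $\ms{dec}$ behaves as $\sub_2$ restricted to its greatest choice. This is the choice made in the infinite run given in (1). Hence, the system diverges over $\omega$ iff some torus can be tiled. Its order is $6$.
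\end{proof}

\section{Application to higher-order rewriting}
\label{sec-rew}

We now use the setting of \cite[Section 4.6]{Bla16}. Terms are simply typed $\lambda$-terms over a finite set of type constants, equipped with a quasi-ordering, and a finite set of symbols, divided into \emph{constructors} and \emph{defined symbols}. A \emph{class} is an equivalence class of type constants. For every constructor $c:\vec T\A C$, each type constant occurring in some $T_i$ is either smaller than $C$, or is equivalent to $C$ and occurs only positively in $T_i$.

A \emph{pattern} is a variable, or a constructor maximally applied to patterns. Let $\cR$ be a finite set of rules $f\,\vec l\to r$, where $f$ is defined, the $l_i$ are patterns, both sides have the same type, and the free variables of $r$ occur in $\vec l$. We assume neither left-linearity nor confluence. Let $\SN$ be the set of the terms that terminate for ${\to_\beta}\cup{\to_\cR}$, where reductions may occur at any position. In what follows, both sides of each rule are applied to fresh variables, so as to be of base type. This does not change the reducts of a maximally applied defined symbol at its head.

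\subsection{The size-change system of a set of rules}

A term of base type is abstracted by a command that returns bounds on its size. So, let $\bar C=(\D\A\oo)\A\oo$ and $\overline{T\A U}=\bar T\A\bar U$. The system $\cS(\cR)$ has a symbol $f:\bar T$ for each defined symbol $f:T$. It is given in Figure \ref{fig-trans}, with the following conventions.

\begin{itemize}
\item In the first four lines, $T=T_1\A\dots\A T_p\A C$, $M:\bar T$, $a:\D$, and $E$ is a class or is empty. We omit $E$ and $a$ when $E$ is empty. Informally, $\gen$ is the most general computable term of its type when the types of $E$ are restricted to size $a$, and $\chk$ checks that a term is such a computable term.
\item For a subpattern $p$ of a left-hand side, $x_p$ is $p$ if $p$ is a variable, and is a fresh variable otherwise. For a rule $f\,\vec l\to r$, the term $r'$ is obtained from $r$ by replacing by $x_p$ each maximal subterm that is a subpattern $p$ of $\vec l$.
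\item In the line for $p=c\,\vec p$, we have $c:\vec T\A C$, and $E$ is the class of $C$. For sequences, $\match(\vec p,\vec M,N)$ is $\match(p_1,M_1,\match(p_2,M_2,\dots N))$.
\end{itemize}

\begin{figure}[ht]
\caption{The system $\cS(\cR)$\label{fig-trans}}
\begin{center}
\fbox{$\begin{array}{rcl}
\bot_T&=&\lambda\vec y\,k.\,\halt\\
\test(M)&=&M\,\bot_{T_1}\dots\bot_{T_p}\,(\lambda z.\halt)\\
\chk^{E,a}_T(M)&=&M\,\gen^{E,a}_{T_1}\dots\gen^{E,a}_{T_p}\,(\lambda z.\halt)\\
\gen^{E,a}_T&=&\lambda\vec y\,k.\;\bigoplus_i\chk^{E,a}_{T_i}(y_i)\;\oplus\;(k\,a\text{ if }C\in E,\ \any\,k\text{ otherwise})\\[2mm]
\multicolumn{3}{c}{\bar x=x\qquad\bar f=f\qquad\bar c=\gen_T\text{ for }c:T\qquad\overline{\lambda x.t}=\lambda x.\bar t}\\
\overline{t\,u}&=&\lambda\vec y\,k.\;\bar t\,\bar u\,\vec y\,k\oplus\test(\bar u)\\[2mm]
\match(x,M,N)&=&(\lambda x.N)\,M\\
\match(p,M,N)&=&\test(M)\oplus M\,\big(\lambda a.\,(\lambda x_p.\,\sub\,a\,(\lambda b.\\
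&&\qquad\match(\vec p,\gen^{E,b}_{\vec T},N)))\;\gen^{E,a}_C\big)\qquad(p=c\,\vec p)\\[2mm]
f\,\vec y\,k&\mapsto&\bigoplus_{f\vec l\to r\in\cR}\match(\vec l,\vec y,\overline{r'}\,k)\\
\main&\mapsto&\bigoplus_{f:T}\chk_T(f)
\end{array}$}
\end{center}
\end{figure}

\subsection{Soundness}

We use the following notions and facts from \cite[Section 4.1]{Bla16}. At a base type, the \emph{neutral} terms are those that are not headed by a constructor. A \emph{candidate} is a subset of $\SN$ that is stable by reduction and contains every neutral term all of whose one-step reducts it contains. A candidate contains $(\lambda x.t)\,u\,\vec v$ whenever it contains $t[u/x]\,\vec v$ and $u\in\SN$. An interpretation $J$ of type constants by candidates extends to all types by
\[J(\vec T\A C)=\{t\mid\forall\vec u\in J(\vec T),\ t\,\vec u\in J(C)\},\]
and these sets are included in $\SN$ and stable by reduction. If every symbol belongs to the interpretation of its type, then ${\to_\beta}\cup{\to_\cR}$ terminates.

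We define an interpretation $I$ by induction on classes. For a class $E$ and $C\in E$, let $C^\alpha$ be the set of the terms $t\in\SN$ of type $C$ with the following property: whenever $t$ reduces in zero or more steps to $c\,\vec u$ with $c:\vec T\A C$, there is $\delta<\alpha$ such that $\vec u\in J_{E,\delta}(\vec T)$. Here, $J_{E,\delta}$ maps $C'\in E$ to $C'^{\delta}$ and agrees with $I$ on the other type constants. The sets $C^\alpha$ are candidates and increase with $\alpha$. So, they are eventually constant, and we let $I(C)$ be their limit. Every constructor $c:T$ belongs to $I(T)$.

The proof below deduces strong normalization from the termination of an interpretation, as in \cite{CS07}, and handles recursion by step indices \cite{AM01}.

\begin{thm}
\label{thm-rew}
The relation ${\to_\beta}\cup{\to_\cR}$ terminates if $\cS(\cR)$ is size-change terminating, and this condition is decidable.
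\end{thm}

\begin{proof}
Decidability is Theorem \ref{thm-main}. Take $\gamma$ such that every $I(C)$ is $C^\alpha$ for some $\alpha<\gamma$, and consider runs over $\gamma$. For a closed $N:\oo$, let $h(N)$ be the ordinal height of its tree of runs, or $\infty$ if there is an infinite run. Let $k$ be a fresh variable, at which runs stop. A closed $M:\bar C$ \emph{returns} $\alpha$ if $M\,k\to^*k\,\alpha$.

Let $\Val(M)$ be the set of the $t\in\SN$ of type $C$ such that every constructor-headed term to which $t$ reduces, in zero or more steps, is in $C^\alpha$ for some $\alpha$ returned by $M$. This is a candidate included in $I(C)$. If $M\,k\to^*M'\,k$, then $\Val(M')\subseteq\Val(M)$ and $h(\test(M'))\le h(\test(M))$.

For $t:\vec T\A C$, a closed term $M$ of the translated type and an ordinal $\xi$, we define $t\lhd^\xi M$ by induction on the type. It holds if, for all $\zeta\le\xi$ and all $\vec u\in\SN$ and $\vec N$ with $\vec u\lhd^\zeta\vec N$,
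\[h(\test(M\,\vec N))<\zeta\quad\text{implies}\quad t\,\vec u\in\Val(M\,\vec N).\]
This relation is preserved by decreasing $\xi$ and by reducing $t$. It always holds when $t$ is a variable. Taking variables for $\vec u$ and $\bot$ for $\vec N$, we get:
\begin{quote}
(a) If $t\lhd^\xi M$ and $h(\test(M))<\xi$, then $t\in\SN$.
\end{quote}
Next, let $J=J_{E,\alpha}$ with $\alpha<\gamma$, or $J=I$ if $E$ is empty.
\begin{quote}
(b) If the types of $E$ occur only positively in $T$ and $t\in J(T)$, then $t\lhd^\xi\gen_T^{E,\alpha}$.

(c) If they occur only negatively in $T$, $t\lhd^\xi M$ and $h(\chk^{E,\alpha}_T(M))<\xi$, then $t\in J(T)$.
\end{quote}
We prove both by induction on $T=\vec T\A C$. For (b), take $\zeta$, $\vec u$ and $\vec N$ as in the definition. The hypothesis on the height gives $h(\chk^{E,\alpha}_{T_i}(N_i))<\zeta$. So, $\vec u\in J(\vec T)$ by (c), and $t\,\vec u\in J(C)$. Moreover, $J(C)=C^\delta$ for some $\delta$ returned by $\gen^{E,\alpha}_T\,\vec N$, which concludes. For (c), we have $C\notin E$. If $\vec u\in J(\vec T)$, then $\vec u\in\SN$ and $\vec u\lhd^\xi\gen^{E,\alpha}_{\vec T}$ by (b). Hence, $t\,\vec u\in\Val(M\,\gen^{E,\alpha}_{\vec T})\subseteq I(C)=J(C)$.
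\begin{quote}
(d) If $f\lhd^\xi f$ for every defined symbol $f$, and $x\sigma\lhd^\xi x\theta$ for every variable $x$ free in $t$, then $t\sigma\lhd^\xi\bar t\theta$.
\end{quote}
We proceed by induction on $t$, for all $\xi$. Constructors are handled by (b). For an application $t\,u$ tested at index $\zeta$, the right summand of $\overline{t\,u}$ gives $h(\test(\bar u\theta))<\zeta$, so that $u\sigma\in\SN$ by (a). We can then use $u\sigma$ and $\bar u\theta$ as first arguments in $t\sigma\lhd^\xi\bar t\theta$, and conclude with the left summand. For an abstraction tested at index $\zeta$, we apply the induction hypothesis at $\zeta$ to its body, with $\sigma$ and $\theta$ extended by the first arguments. We conclude by the closure of candidates under head expansion.

We now prove that $f\lhd^\xi f$ for every defined symbol $f$, by induction on $\xi$. Let $\zeta\le\xi$, $\vec u\in\SN$ and $\vec u\lhd^\zeta\vec N$, and assume that $\zeta'=h(\test(f\,\vec N))<\zeta$. We show that $f\,\vec u\in\Val(f\,\vec N)$ by an inner induction on $\vec u$ ordered by reduction. Since $f\,\vec u$ is neutral, it suffices to consider its reducts. Reductions in $\vec u$ are handled by the inner induction hypothesis. There remains the case of a reduct $r\sigma$, with $f\,\vec l\to r\in\cR$ and $\vec u=\vec l\sigma$.

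Starting from $f\,\vec N\,k$, we follow the summand of this rule, and maintain that $p\sigma\lhd^\zeta M$ whenever a pattern $p$ is matched against $M$. Let $p=c\,\vec p$. The term $\test(M)$ is reachable from $\test(f\,\vec N)$, so its height is less than $\zeta$, and $p\sigma\in\Val(M)$. Hence, $M$ returns some $\alpha$ with $p\sigma\in C^\alpha$, and there is $\delta<\alpha$ with $\vec p\sigma\in J_{E,\delta}(\vec T)$. We choose $a=\alpha$ and $b=\delta$. By (b), $p\sigma\lhd^\zeta\gen_C^{E,\alpha}$ and $\vec p\sigma\lhd^\zeta\gen^{E,\delta}_{\vec T}$, as required.

We thus get $f\,\vec N\,k\to^+\overline{r'}\theta\,k$, with $p\sigma\lhd^\zeta x_p\theta$ for every subpattern $p$. Since $\zeta'<\xi$, the outer induction hypothesis and (d) give $r\sigma\lhd^{\zeta'}\overline{r'}\theta$. Since $h(\test(\overline{r'}\theta))<\zeta'$, we have $r\sigma\in\Val(\overline{r'}\theta)\subseteq\Val(f\,\vec N)$.

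Finally, if $\cS(\cR)$ terminates over $\gamma$, take $\xi>h(\main)$. By (c), every defined symbol $f:T$ belongs to $I(T)$. As constructors do too, ${\to_\beta}\cup{\to_\cR}$ terminates.
\end{proof}

\subsection{Examples of termination proofs}

For a closed $M:\bar C$, let $\|M\|=\sup\{\alpha+1\mid M\text{ returns }\alpha\}$. Together with Lemma \ref{lem-spine}, this measure allows us to check by hand that the algorithm accepts the following systems.

\begin{itemize}
\item \emph{Structural recursion.} Consider a rule $f\,\vec l\to r$, a subterm $g\,\vec m$ of $r$ with $g$ defined, and an argument $m_j$ of base type. Assume that $m_j=p\,\vec v$, where $p$ is a subpattern of $l_i$ that occurs once in $\vec l$. Draw a weak arc from $i$ to $j$ if $m_j=l_i$. Draw a strict arc if $p\ne l_i$ and the subpatterns on the path from $l_i$ to $p$ all have their result types in the same class.

Let a call $f\,\vec N\,k$ spawn a call $g\,\vec N'\,k'$ through this occurrence of $g$. For a weak arc, $N'_j$ is $N_i$, or returns only one ordinal that $N_i$ returns. For a strict arc, it returns only one ordinal, which is smaller than some ordinal returned by $N_i$. So, $\|N'_j\|\le\|N_i\|$ and $\|N'_j\|<\|N_i\|$ respectively. Hence, $\cS(\cR)$ is size-change terminating as soon as these graphs satisfy the first-order size-change condition of \cite{LJB01}. This includes lexicographic and multiset comparisons, and thus G\"odel's system T, Ackermann's function and the recursor on Brouwer ordinals.

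\item \emph{Non-strictly positive types.} With $\ms{d}:\ms{C}$, $\ms{c}:((\ms{C}\A\ms{L})\A\ms{L})\A\ms{C}$ and $\ms L$ smaller than $\ms C$, consider Hofmann's rules
\[\ms{ex}\,\ms{d}\to\ms{nil},\qquad\ms{ex}\,(\ms{c}\,x)\to x\,\ms{ex}.\]
A call $\ms{ex}\,N\,k$ spawns calls on $\bot_{\ms C}$ and on $\gen^{\{\ms C\},\delta}_{\ms C}$, and only after choosing $\delta$ below an ordinal returned by $N$. So, $\|N\|$ decreases.

\item \emph{Decrease through a functional argument.} On unary integers, consider
\[\begin{array}{r@{\;\to\;}l@{\qquad}r@{\;\to\;}l}
\ms{p}\,\ms{z}&\ms{z} & \ms{p}\,(\ms{s}\,x)&x\\
\ms{iter}\,g\,x\,\ms{z}&x & \ms{iter}\,g\,x\,(\ms{s}\,y)&g\,(\ms{iter}\,g\,x\,y)\\
\ms{div}\,\ms{z}\,y&\ms{z} & \ms{div}\,(\ms{s}\,x)\,y&\ms{s}\,(\ms{div}\,(\ms{iter}\,\ms{p}\,x\,y)\,y).
\end{array}\]
In $\cS(\cR)$, we have $\|\ms{p}\,N\|\le\|N\|$. By induction on the measure of its last argument, the translation of $\ms{iter}\,\ms{p}\,x\,y$ has a measure at most that of the term bound to $x$. So, the first argument of $\ms{div}$ decreases, although the last rule has no strict arc.
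\end{itemize}

The last two systems are outside the computability closure of \cite{Bla16} with the structural subterm ordering. They can be handled by sized types, given suitable annotations. Here, no annotation, precedence or status has to be provided.

\section{Conclusion}

Size-change termination without fan-in is decidable at all finite types, and is the same as termination over $\omega^2$. For simply typed programs, the treatment of closures and higher-order calls is therefore not a necessary source of incompleteness in termination analysis. Theorem \ref{thm-undec} shows that two features that are harmless at first order, fan-in and the restriction to natural numbers, cannot be added. Several questions remain.

\begin{itemize}
\item The graph $\cG(\cS)$ is too large to be built in practice. We have not determined the exact complexity at a fixed order, nor the least orders for which Theorem \ref{thm-undec} holds.

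\item Theorem \ref{thm-rew} is only a sufficient condition, since the translation forgets information. In particular, it gives no bound on the size of a term built by a constructor in a right-hand side. Sized types \cite{Bla18} and Hyvernat's first-order analysis \cite{Hyv14} do give such bounds, and are not subsumed by our criterion.

\item The computability closure also deals with matching on defined symbols, rewriting modulo equations and matching modulo $\beta\eta$ \cite{Bla16}. We have not extended the translation to these cases.

\item Lemma \ref{lem-deep} is proved by induction on the order of types. It does not apply to polymorphic recursion or to types defined by rewriting, for which the order is not bounded.
\end{itemize}

\end{document}
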